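\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\mathrm{Lip}_c}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\dZ}[1]{\lVert #1\rVert_{\Z}}

\begin{document}

\title{Bergman universality of outliers for arbitrary backgrounds}
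\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the determinantal Coulomb gas of $N$ particles in the plane, weakly confined by a background probability measure $\mu$. Butez, Garc\'ia-Zelada, Nishry and Wennman proved that the outliers are governed by Bergman point processes when $\mu$ is real-analytic near the analytic boundary of its support. We remove all regularity assumptions. For every atomless $\mu$, the outliers in the uncharged regions approach independent Bergman processes, locally in total variation, as $N\to\infty$ along a set of density one.

Exceptional values of $N$ do occur, and density zero is the best possible bound on their number, even for $C^\infty$ densities. We give a thinness condition under which there are none, and show that it is necessary for H\"older densities and total charge $N+1$. We also prove an error bound for finite $N$ with the sharp constant.
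\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Weakly confined Coulomb gases}
Let $\mu$ be a Borel probability measure on $\C$, with potential
\[
U^\mu(z)=\int\log\frac{|z-w|}{\sqrt{1+|w|^2}}\,d\mu(w).
\]
The denominator changes the usual logarithmic potential only by a constant, and it makes moment assumptions unnecessary. Given numbers $N<\kappa_N\le N+1$, the \emph{weakly confined Coulomb gas} is the random set $\Theta_N=\{z_1,\dots,z_N\}$ with joint density
\begin{equation}\label{eq:law}
\frac1{\mathcal Z_N}\prod_{i<j}|z_i-z_j|^2\prod_{i=1}^Ne^{-2\kappa_NU^\mu(z_i)} .
\end{equation}
If $\mu$ has an atom, then $\mathcal Z_N=\infty$ for all large $N$. Otherwise $\mathcal Z_N<\infty$ for all $N$, by Lemma~\ref{lem:poly}. Our only standing assumption is therefore that \emph{$\mu$ has no atoms}.

For an open set $O$ and a subharmonic function $\varphi$, put
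\[
\cA(O,\varphi)=\{fe^{-\varphi}:\ f\text{ holomorphic in }O\}\cap L^2(O).
\]
The process $\Theta_N$ is determinantal, and its kernel $\cK_N$ is that of the orthogonal projection onto the $N$-dimensional space $\cA(\C,\kappa_NU^\mu)$.

\subsection{Bergman universality and independence}
A component $\Omega$ of $G=\C\setminus\supp\mu$ is called an \emph{uncharged region}, and the points of $\Theta_N\cap\Omega$ are its \emph{outliers}. Butez, Garc\'ia-Zelada, Nishry and Wennman \cite[Theorems 1.2, 1.4 and 1.5]{BGNW} determined the limits in law of the outliers for \emph{admissible} measures. The support of such a measure is bounded by finitely many disjoint analytic curves, and on each curve, or on one side of it, $\mu$ has a positive real-analytic density. They expected much weaker hypotheses to suffice \cite[\S1.5.3]{BGNW}.

We show that no hypothesis is needed once a sparse set of integers is discarded. We state the simply connected case first. Let $\Pi_\Omega$ be the determinantal process whose kernel is the Bergman kernel of $\Omega$.

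\begin{thm}[Simply connected regions]\label{thm:simple}
Let $\mu$ be any atomless probability measure and let $\kappa_N=N+1$. There is a set $\cL\subset\N$ of density one with the following property. If $\Omega$ is an uncharged region such that $\Omega$ or $\Omega\cup\{\infty\}$ is a simply connected domain of the sphere, then for every compact $S\subset\Omega$,
\[
\TV(\Theta_N\cap S,\ \Pi_\Omega\cap S)\to0\qquad\text{as }N\to\infty,\ N\in\cL .
\]
\end{thm}

In a multiply connected region the outliers need not converge, so we compare them with a process that depends on $N$. Let $\cB_N$ be the reproducing kernel of $\cA(G,\kappa_NU^\mu)$, and let $\Pi_N$ be the associated determinantal process on $G$. Since $\cB_N$ is block diagonal, the restrictions of $\Pi_N$ to the uncharged regions are independent. The restriction to $\Omega$ is a weighted Bergman process. It depends only on $\Omega$ and on the charges, modulo $1$, that $\kappa_N\mu$ places inside the Jordan curves of $\Omega$. We say that \emph{universality holds in $\Omega$ along $\cL\subset\N$} if
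\begin{equation}\label{eq:univ}
\TV(\Theta_N\cap S,\ \Pi_N\cap S)\to0\qquad\text{as }N\to\infty,\ N\in\cL,
\end{equation}
for every compact $S\subset\Omega$.

\begin{thm}[General regions and independence]\label{thm:main}
Let $\mu$ be any atomless probability measure. There is a set $\cL\subset\N$ of density one, depending only on $\mu$, such that \eqref{eq:univ} holds for every choice of $\kappa_N\in(N,N+1]$ and every compact $S\subset G$. In particular, along $\cL$, universality holds in all uncharged regions, and their outliers are jointly asymptotically independent.
\end{thm}

The regions may be infinite in number and infinitely connected. For finite connectivity we recover the limits found in \cite{BGNW}. Suppose that $\widehat\C\setminus\Omega$ has components $T_0\ni\infty$ and $T_1,\dots,T_l$. Pick $z_i\in T_i$ and put $q_i=\mu(T_i)$ for $1\le i\le l$. Let $\Pi_{\Omega,\bQ}$ be the determinantal process of the space $\cA(\Omega,\sum_i Q_i\log|z-z_i|)$. It depends only on the class of $\bQ$ in $(\R/\Z)^l$.

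\begin{cor}\label{cor:finite}
Suppose that universality holds in a finitely connected region $\Omega$ along $\cL$, and that $\kappa_N(q_1,\dots,q_l)\to\bQ$ in $(\R/\Z)^l$ along a subsequence of $\cL$. Along that subsequence, $\Theta_N\cap\Omega\to\Pi_{\Omega,\bQ}$ in total variation on compact sets.
\end{cor}

\subsection{The exceptional set and the rate of convergence}
Theorems~\ref{thm:simple} and~\ref{thm:main} are false with $\cL=\N$, and the words ``density one'' cannot be replaced by any stronger counting bound.

\begin{thm}[Size of the exceptional set]\label{thm:example}
Let $\eps>0$, let $\Lambda(M)\to\infty$ with $\Lambda(M)=o(M)$, and let $\kappa_N=N+1$. There is a probability measure $\mu$ with a compactly supported $C^\infty$ density, for which $\D$ is an uncharged region, such that
\[
\#\big\{N\le M:\ \E\,\#\big(\Theta_N\cap\D(0,\tfrac12)\big)\le\eps\big\}\ge\Lambda(M)
\]
for infinitely many $M$.
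\end{thm}

For $\Pi_\D$ the corresponding expectation is $1/3$.

If $\widehat\C\setminus\Omega$ is polar, the outliers have exactly the law of $\Pi_N$ (Section~\ref{ss:pot}). Otherwise, let $\omega_z$ be the harmonic measure of $\Omega$ at $z$. Its null sets do not depend on $z$.

\begin{defn}
We say that $\mu$ \emph{screens} $\Omega$ if every Borel set $E$ with $\mu(E)=1$ is non-thin at $\omega_z$-almost every point of $\partial\Omega$.
\end{defn}

\begin{thm}[Convergence of the full sequence]\label{thm:full}\leavevmode
\begin{enumerate}
\item[(i)] If $\mu$ screens $\Omega$, then universality holds in $\Omega$ along $\N$, for every choice of $\kappa_N$.
\item[(ii)] Suppose that $\mu$ has a locally H\"older continuous density $\varrho$, and let $\kappa_N=N+1$. Then universality holds in $\Omega$ along $\N$ if and only if $\{\varrho>0\}$ is non-thin at $\omega_z$-almost every point of $\partial\Omega$.
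\end{enumerate}
\end{thm}

Screening holds whenever $\omega_z\ll\mu$. It also holds if $\mu$ has an almost everywhere positive density on finitely many domains whose closures cover $\partial\Omega$. These domains can be arbitrarily rough, and the density can vanish arbitrarily fast at their boundaries.

Our last result concerns the deficit of intensity
\[
\cR_N(z)=\cB_N(z,z)-\cK_N(z,z)\ge0,\qquad z\in G.
\]
By Proposition~\ref{prop:coupling}, the distance in \eqref{eq:univ} is at most $\int_S\cR_N\,dm$. Let $\lambda_\Omega$ be the hyperbolic density of $\Omega$, normalized by $\lambda_\D(0)=1$. A measure $\theta$ is \emph{$d$-regular} if $\theta(\D(x,t))\asymp t^d$ uniformly for $x\in\supp\theta$ and $0<t\le1$.

\begin{thm}[Rates]\label{thm:rate}
Let $\Omega$ have non-polar complement and let $z\in\Omega$.
\begin{enumerate}
\item[(i)] If $\omega_z\ll\mu$, then for every $N\ge1$,
\[
\cR_N(z)\le\frac{\lambda_\Omega(z)^2}{\pi\kappa_N}\int\Big(\frac{d\omega_z}{d\mu}\Big)^2d\mu .
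\]
\item[(ii)] Suppose that $\omega_z(\D(x,t))\le Ct^a$ for some $a>0$ and all $x,t$. Suppose also that $\partial\Omega$ is covered by the supports of finitely many $d_i$-regular measures $\mu_i\le\mu$, where $0<d_i\le d$. Then $\cR_N=O(N^{-a/d})$ locally uniformly in $\Omega$.
\end{enumerate}
\end{thm}

Part (i) is an equality for every $N$ when $\mu$ is uniform on the unit circle and $z=0$. Indeed, in that case $\cK_N(0,0)=(1-1/\kappa_N)/\pi$. If $\mu$ is the equilibrium measure of any non-polar compact set, then (i) and Harnack's inequality give $\cR_N=O(1/N)$ in the unbounded region.

Admissible measures satisfy (ii) with $a=1$ and $d=2$. So the theorems of \cite{BGNW} on Coulomb gases follow from ours, now with the rate $O(N^{-1/2})$ in \eqref{eq:univ}. The order $\cR_N(0)\asymp N^{-1/2}$ is attained by the uniform measure on $1\le|z|\le2$, by Laplace's method.

\subsection{Description of the approach}
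The proof in \cite{BGNW} continues $U^\mu$ harmonically across $\partial\Omega$ and then constructs polynomials. No such continuation exists in our setting, so we work with the dual problem. The orthogonal complement of the weighted polynomials is the closure of the range of a first order operator $D^*$. We show that $\cR_N(z)$ is small provided that $\int|u|\,d\omega_z$ is small for all test functions $u$ with $\|D^*u\|\le1$.

The quantity $\|D^*u\|^2$ is the energy of $u$ in the magnetic field $2\pi\kappa_N\mu$, and two effects push $u$ to zero on $\partial\Omega$. First, the energy dominates $\kappa_N\int|u|^2d\mu$. This suffices when $\mu$ screens $\Omega$. Second, $u$ pays energy on every circle whose enclosed charge is far from an integer, which is the Aharonov--Bohm effect. A small disk centered on $\partial\Omega$ has small but positive mass, so its charge stays away from the integers for most $N$. Adding the contributions of many scales gives Theorem~\ref{thm:main}.

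\subsection{Remarks and related work}
\subsubsection{Previous work}
Radial backgrounds were treated by Butez and Garc\'ia-Zelada \cite{BG}, and equilibrium measures of $C^{1,\alpha}$ Jordan curves by Sinclair and Yattselev \cite{SY}. The closest work is \cite{BGNW}. We take from it the family of limiting processes, the inequality $\cR_N\ge0$, and the treatment of the point at infinity in Lemma~\ref{lem:continuity}. We know of no earlier result for general backgrounds.

The three inequalities of Lemma~\ref{lem:three} are known. They come from H\"ormander's identity \cite{Hor}, the diamagnetic inequality \cite{Sim}, and the magnetic Hardy inequality of Laptev and Weidl \cite{LW}. Lemma~\ref{lem:dirichlet} is a form of the classical relation between Bergman kernels and the Dirichlet problem \cite{BS}. The fact that strong magnetic fields create Dirichlet conditions was studied by Hempel and Herbst \cite{HH}.

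We owe most to Christ and Fu \cite{CF}, who studied the lowest eigenvalue of the same operator in connection with the $\bar\partial$-Neumann problem. They built examples, using tiny disks, in which the Aharonov--Bohm effect drives that eigenvalue to infinity. For H\"older fields they used the pigeonhole principle to cancel the effect along a subsequence \cite[Theorem 1.5]{CF}. Section~\ref{s:fail} adapts both ideas.

\subsubsection{Further questions}
For measures without a H\"older density we prove only that screening is sufficient, and the examples in \cite{CF} suggest that it is not necessary. We do not treat other inverse temperatures, or the random polynomials of \cite{BGNW}.

\subsection{Notation}
Lebesgue measure is $m$, and $\|\cdot\|$ is the norm of $L^2(\C,m)$. Functions on subsets of $\C$ are extended by zero. We write $\dZ t$ for the distance from $t$ to $\Z$, and $A_rv(x)$ for the mean of $v$ over the circle $\partial\D(x,r)$. The space of real, compactly supported Lipschitz functions is $\Lip$. The function $\rho_\eps\ge0$ is a smooth radial mollifier supported in $\D(0,\eps)$, and $\mu_\eps=\mu*\rho_\eps$. ``Quasi-everywhere'' (q.e.) means outside a polar set.

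\section{Background on Bergman spaces and potential theory}

\subsection{Bergman spaces and kernels}

\begin{lem}\label{lem:poly}
Let $N<\kappa\le N+1$, and let $\varphi$ be $\kappa U^\mu$ or $\kappa U^\mu*\rho_\eps$. Then $\cA(\C,\varphi)$ consists of the functions $pe^{-\varphi}$, where $p$ is a polynomial of degree at most $N-1$.
\end{lem}

\begin{proof}
We have $\varphi\le\kappa\log(1+|z|)+C$. So if $fe^{-\varphi}\in\cA(\C,\varphi)$, then $f$ is a polynomial of degree less than $\kappa-1\le N$.

For the converse it suffices to treat $\kappa U^\mu$, since $U^\mu*\rho_\eps\ge U^\mu$. Let $[z,w]\le1$ be the chordal distance, and let $\nu$ be $\kappa\mu$ plus an atom of mass $N+1-\kappa<1$ at $\infty$. If $\deg p\le N-1$, then
\[
|p|^2e^{-2\kappa U^\mu}\le\frac{C}{(1+|z|^2)^2}\exp\Big(-2\int\log[z,w]\,d\nu(w)\Big).
\]
Every point of the sphere has a neighborhood $V$ with $\nu(V)\le\alpha$ for some $\alpha\in(0,1)$. Near that point, Jensen's inequality bounds the exponential by a constant times an average of the functions $[z,w]^{-2\alpha}$. These have bounded integrals with respect to spherical area.
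\end{proof}

Suppose that $\varphi$ is harmonic in $O$ and $z\in O$. Let $b_z$ and $k_z$ represent evaluation at $z$ in $\cA(O,\varphi)$ and $\cA(\C,\varphi)$. Then $k_z$ is the orthogonal projection of $b_z$ onto $\cA(\C,\varphi)$, and therefore
\begin{equation}\label{eq:dual}
b_z(z)-k_z(z)=\|b_z-k_z\|^2=\sup\big\{|\langle F,b_z\rangle|^2:\ F\perp\cA(\C,\varphi),\ \|F\|\le1\big\}.
\end{equation}
Elements of $\cA(O,\varphi)$ locally have the modulus of a holomorphic function. Hence $\cB_N(z,z)\le\pi^{-1}\operatorname{dist}(z,\supp\mu)^{-2}$. As $z\mapsto\langle F,b_z\rangle$ is such an element, \eqref{eq:dual} also shows that $\cR_N$ has the sub-mean value property in $G$.

\begin{prop}\label{prop:coupling}
For compact $S\subset G$ we have $\TV(\Theta_N\cap S,\Pi_N\cap S)\le\int_S\cR_N\,dm$. Universality holds in $\Omega$ along $\cL$ if and only if $\cR_N\to0$ locally uniformly in $\Omega$ along $\cL$.
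\end{prop}

\begin{proof}
The compression of $\cK_N$ to $L^2(G)$ is a positive contraction with range in $\cA(G,\kappa_NU^\mu)$, so it is at most $\cB_N$ as an operator. By Proposition~\ref{prop:dom} there is a coupling with $\Theta_N\cap S\subset\Pi_N\cap S$. The expected number of extra points is $\int_S\cR_N\,dm$, which proves the inequality.

The second moment of $\#(\Pi_N\cap S)$ is bounded in $N$. A maximal coupling and the Cauchy--Schwarz inequality then give $\int_S\cR_N\,dm\le C_S\,\TV(\Theta_N\cap S,\Pi_N\cap S)^{1/2}$. The sub-mean value property turns convergence in $L^1_{\rm loc}$ into locally uniform convergence.
\end{proof}

\subsection{Finitely connected regions}
Let $\varphi_1,\varphi_2$ be harmonic in $\Omega$, and suppose that the conjugate of $\varphi_1-\varphi_2$ has periods in $2\pi\Z$. Then $e^{\varphi_1-\varphi_2}=|F|$ with $F$ holomorphic and zero-free. The kernels of $\cA(\Omega,\varphi_1)$ and $\cA(\Omega,\varphi_2)$ are conjugate by $F/|F|$, so they define the same process. The period of $U^\mu$ along a closed curve is $2\pi$ times the $\mu$-integral of its winding number. In the setting of Corollary~\ref{cor:finite} this gives
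\begin{equation}\label{eq:ident}
\Pi_N\cap\Omega=\Pi_{\Omega,\kappa_N(q_1,\dots,q_l)}\quad\text{in law.}
\end{equation}

\begin{lem}\label{lem:continuity}
If $\bQ_n\to\bQ$ in $\R^l$, then $\Pi_{\Omega,\bQ_n}\to\Pi_{\Omega,\bQ}$ in total variation on compact sets.
\end{lem}

\begin{proof}
For $i\ge1$ the set $T_i$ is not a point, because $\supp\mu$ has no isolated points. Its equilibrium potential therefore satisfies $V_i(z)=\log(1+|z|)+O(1)$ on $\C$. If $T_0\ne\{\infty\}$, let $V_0$ be the equilibrium potential of a non-polar compact subset of $T_0\cap\C$. Otherwise let $V_0=0$. By comparing periods, we may define $\Pi_{\Omega,\bQ}$ using the weight $W_\bQ=\exp(-2\sum_iQ_i(V_i-V_0))$.

Let $f$ be holomorphic with $\int_\Omega|f|^2W_\bQ\,dm<\infty$. We claim that $\int_\Omega|f|^2W_{\bQ_n}\,dm\to\int_\Omega|f|^2W_\bQ\,dm$. If $T_0\neq\{\infty\}$, this holds because the $V_i-V_0$ are bounded. If $T_0=\{\infty\}$, the Laurent expansion of $f$ gives $|f|^2W_\bQ=O(|z|^{-2-\delta})$ at infinity for some $\delta>0$, and dominated convergence applies.

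Let $B_\bQ$ be the holomorphic Bergman kernel for $W_\bQ$, so that $B_\bQ(z,z)$ is the supremum of $|f(z)|^2$ over the unit ball. The claim gives $\liminf B_{\bQ_n}(z,z)\ge B_\bQ(z,z)$. Montel's theorem and Fatou's lemma, applied to the extremal functions, give the matching bound on the upper limit. The kernels form a normal family in $(z,\bar w)$ and are determined by their diagonals, so they converge locally uniformly. Proposition~\ref{prop:tv} finishes the proof.
\end{proof}

\subsection{Harmonic measure and thinness}\label{ss:pot}
Closed polar sets are removable for locally square integrable holomorphic functions \cite[\S VI]{Car}. Since $U^\mu$ is locally bounded above, $\cB_N=\cK_N$ on $\Omega\times\Omega$ whenever $\widehat\C\setminus\Omega$ is polar. From now on we assume that $\widehat\C\setminus\Omega$ is not polar.

Fix an exhaustion of $\Omega$ by smoothly bounded domains $\Omega_1\Subset\Omega_2\Subset\cdots$. Their harmonic measures $\omega_{z,j}$ converge weakly to $\omega_z$. The measure $\omega_z$ charges no polar set, so it is carried by $\partial\Omega\cap\C\subset\supp\mu$.

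\begin{lem}\label{lem:harm}
Fix $z\in\Omega$. There are numbers $\gamma_j\to0$, a constant $C$, and a function $\eta$ with $\eta(r)\to0$ as $r\to0$, such that the following hold for all $v\in\Lip$.
\begin{enumerate}
\item[(a)] $\big|\int v\,d\omega_z-\int v\,d\omega_{z,j}\big|\le\gamma_j\|\nabla v\|$ whenever $z\in\Omega_j$.
\item[(b)] $\int v^2d\omega_z\le\big(\int v\,d\omega_z\big)^2+C\|\nabla v\|^2$.
\item[(c)] $\int|v-v*\theta|\,d\omega_z\le\eta(r)\|\nabla v\|$ for all $r\le1$ and all probability measures $\theta$ on $\overline{\D(0,r)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $z\in\Omega_1$. Let $g_j\uparrow g$ be the Green functions of $\Omega_j$ and $\Omega$ with pole at $z$.

(a) For $k>j$, the function $f=g_k-g_j$ lies in $\Lip$ and satisfies $\Delta f=2\pi(\omega_{z,k}-\omega_{z,j})$. It vanishes on $\partial\Omega_k$ and is harmonic in $\Omega_j$, so $\|\nabla f\|^2=2\pi f(z)$. Integrating by parts,
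\[
\Big|\int v\,d(\omega_{z,k}-\omega_{z,j})\Big|\le\|\nabla v\|\,\big(f(z)/2\pi\big)^{1/2}.
\]
Let $k\to\infty$ and take $\gamma_j^2=(g-g_j)(z)/2\pi$.

(b) Let $H$ be harmonic in $\Omega_j$ with boundary values $v$. Green's formula gives
\[
\int v^2d\omega_{z,j}-H(z)^2=\frac1\pi\int_{\Omega_j}g_j|\nabla H|^2dm,
\]
and Dirichlet's principle gives $\int_{\Omega_j}|\nabla H|^2dm\le\|\nabla v\|^2$. Fix a disk $V\Subset\Omega_1$ centered at $z$. Outside $V$ we have $g_j\le\max_{\partial V}g$. On $V$ the function $g$ is integrable, and $|\nabla H|^2\le C\|\nabla v\|^2$ by subharmonicity. So the right side is at most $C\|\nabla v\|^2$, with $C$ independent of $j$. Let $j\to\infty$.

(c) The function $f=|v-v*\theta|$ satisfies $\|f\|\le r\|\nabla v\|$ and $\|\nabla f\|\le2\|\nabla v\|$. Since $\omega_{z,j}$ has a bounded density on $\partial\Omega_j$, the trace inequality gives $\int f^2d\omega_{z,j}\le C_j\|f\|(\|f\|+\|\nabla f\|)$. By (a), we may take $\eta(r)=\inf_j\big(2\gamma_j+\sqrt{3C_jr}\big)$.
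\end{proof}

A set $E$ is \emph{thin} at $x$ if $x$ is not a limit point of $E$ in the fine topology. We use the following standard facts; see \cite[Chapters 6 and 9]{AH}, \cite[Chapter 7]{AG} and \cite[\S3.8]{Ran}.
\begin{enumerate}
\item[(P1)] A sequence of continuous functions that converges in $H^1$ has a subsequence that converges q.e.\ to the quasicontinuous representative of the limit. Quasicontinuous functions are finely continuous q.e.
\item[(P2)] A quasicontinuous function in $H^1(\C)$ that vanishes q.e.\ outside an open set $O$ belongs to $H^1_0(O)$.
\item[(P3)] Polar sets are thin everywhere. Every set is non-thin at q.e.\ point of itself. A domain is non-thin at every point of its closure. Non-empty finely open sets have positive area.
\item[(P4)] Let $O$ be open, let $V\Subset W$ be disks, and let $\Psi_V$ be the capacitary potential of $O\cap V$ in $W$. Then $\Psi_V\in H_0^1(W)$ is superharmonic and quasicontinuous, $0\le\Psi_V\le1$, and $\Psi_V=1$ on $O\cap V$. If $O$ is thin at $x\in W$, then $\Psi_V(x)\to0$ as $V\ni x$ shrinks to $x$.
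\end{enumerate}
By (P3), if $\mu$ has an almost everywhere positive density on an open set $O$, then every set of full $\mu$-measure is non-thin wherever $O$ is. This remark and (P3) justify the examples of screening given after Theorem~\ref{thm:full}.

\section{A bound for the deficit of intensity}

\subsection{Smooth weights}
In this subsection $\varphi\in C^2(\C)$ is subharmonic, with $\Delta\varphi=2\pi\nu$. Put
\[
D=e^{-\varphi}\,\bar\partial\,e^{\varphi}=\bar\partial+\varphi_{\bar z},\qquad D^*=-\partial+\varphi_z .
\]
By Weyl's lemma, $\cA(O,\varphi)$ is the kernel of $D$ in $L^2(O)$. In particular,
\begin{equation}\label{eq:perp}
\cA(\C,\varphi)^\perp=\overline{D^*C_c^\infty(\C)} .
\end{equation}
If $\varphi$ is harmonic on some open set and $\psi$ is a local conjugate, then $\partial\varphi=i\partial\psi$, and so
\begin{equation}\label{eq:gauge}
D=e^{i\psi}\,\bar\partial\,e^{-i\psi},\qquad D^*=-e^{i\psi}\,\partial\,e^{-i\psi}.
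\end{equation}

Let $\cW(\nu)$ be the class of non-negative $w\in\Lip$ such that
\begin{gather}
\|\nabla w\|\le2,\qquad \pi\int w^2d\nu\le1,\label{eq:W1}\\
\int_0^\infty\dZ{\nu(\D(x,r))}^2\,\big(A_rw(x)\big)^2\,\frac{dr}r\le\frac2\pi\qquad\text{for all }x\in\C.\label{eq:W2}
\end{gather}

\begin{lem}\label{lem:three}
If $u$ is a compactly supported Lipschitz function with $\|D^*u\|\le1$, then $|u|\in\cW(\nu)$.
\end{lem}

\begin{proof}
Let $\nabla_\varphi u=\nabla u-i(-\varphi_y,\varphi_x)u$. Direct computation gives $DD^*-D^*D=\frac12\Delta\varphi$ and $|Du|^2+|D^*u|^2=\frac12|\nabla_\varphi u|^2$. Hence
\[
\|D^*u\|^2=\|Du\|^2+\pi\int|u|^2d\nu=\tfrac14\|\nabla_\varphi u\|^2+\tfrac\pi2\int|u|^2d\nu ,
\]
first for smooth $u$ and then by density. Since $|\nabla|u||\le|\nabla_\varphi u|$ almost everywhere, \eqref{eq:W1} follows.

In polar coordinates around $x$, the tangential component of $\nabla_\varphi u$ is $r^{-1}(\partial_\theta-ir\varphi_r)u$. The mean of $r\varphi_r$ over the circle is $q=\nu(\D(x,r))$. Multiplying by a periodic unimodular function therefore conjugates $\partial_\theta-ir\varphi_r$ to $\partial_\theta-iq$, whose eigenvalues are $i(k-q)$, $k\in\Z$. Thus, for almost every $r$,
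\[
\int_0^{2\pi}|\nabla_\varphi u|^2d\theta\ge\frac{\dZ q^2}{r^2}\int_0^{2\pi}|u|^2d\theta\ge\frac{2\pi\dZ q^2}{r^2}\big(A_r|u|(x)\big)^2 .
\]
Integrating against $r\,dr$ and using $\|\nabla_\varphi u\|^2\le4$ gives \eqref{eq:W2}.
\end{proof}

\begin{lem}\label{lem:dirichlet}
Suppose that $\varphi$ is harmonic near $\overline{\Omega_j}$. For each $u\in C_c^\infty(\C)$ there is $h\in C^\infty(\overline{\Omega_j})$, equal to $u$ on $\partial\Omega_j$, with the following properties.
\begin{enumerate}
\item[(a)] $\|D^*(u-h)\|_{L^2(\Omega_j)}\le\|D^*u\|$.
\item[(b)] If $\psi$ is a local conjugate of $\varphi$, then $e^{-i\psi}h$ is harmonic and $|D^*h|=|\partial(e^{-i\psi}h)|$. In particular $|h|$ is subharmonic.
\item[(c)] If $b_z$ and $k_z$ are as in \eqref{eq:dual} with $O=\Omega_j$, then
\[
b_z(z)-k_z(z)=\sup\big\{|D^*h(z)|^2:\ u\in C_c^\infty(\C),\ \|D^*u\|\le1\big\}.
\]
\end{enumerate}
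\end{lem}

\begin{proof}
By Lemma~\ref{lem:three} and the Poincar\'e inequality, $\|D^*\cdot\|$ is an equivalent norm on $H_0^1(\Omega_j)$. Choose $u_0\in H^1_0(\Omega_j)$ so that $D^*u_0$ is the orthogonal projection of $D^*u$ onto $D^*H_0^1(\Omega_j)$, and put $h=u-u_0$. Then (a) holds and $DD^*h=0$ in $\Omega_j$. Elliptic regularity gives $h\in C^\infty(\overline{\Omega_j})$, and \eqref{eq:gauge} gives (b).

We have $D^*h\in\cA(\Omega_j,\varphi)$ and $D^*u_0\perp\cA(\Omega_j,\varphi)$. Therefore $\langle D^*u,b_z\rangle=D^*h(z)$, and (c) follows from \eqref{eq:dual} and \eqref{eq:perp}.
\end{proof}

\subsection{Arbitrary backgrounds}
For $\kappa>1$ and $z\in\Omega$, define
\[
s(\kappa,z)=\limsup_{\eps\to0}\ \sup_{w\in\cW(\kappa\mu_\eps)}\int w\,d\omega_z .
\]
Each integral is a non-negative harmonic function of $z$. By Harnack's inequality, the values of $s(\kappa,\cdot)$ on a compact subset of $\Omega$ are comparable, with constants independent of $\kappa$.

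\begin{prop}\label{prop:master}
For all $N$ and all $z\in\Omega$, we have $\cR_N(z)\le\lambda_\Omega(z)^2\,s(\kappa_N,z)^2$.
\end{prop}

\begin{proof}
Let $p:\D\to\Omega$ be a universal covering map with $p(0)=z$, so that $\lambda_\Omega(z)=1/|p'(0)|$. Fix $r<1$, and take $j$ so large that $p(\overline{\D(0,r)})\subset\Omega_j$. Put $\varphi=\kappa_NU^\mu*\rho_\eps$. For small $\eps$ we have $\varphi=\kappa_NU^\mu$ near $\overline{\Omega_j}$.

Let $u\in C_c^\infty(\C)$ satisfy $\|D^*u\|\le1$, and let $h$ be as in Lemma~\ref{lem:dirichlet}. Let $\psi$ be a conjugate of $\varphi\circ p$ near $\overline{\D(0,r)}$. Then $f=e^{-i\psi}(h\circ p)$ is harmonic there, and
\[
|p'(0)|\,|D^*h(z)|=|\partial f(0)|=\Big|\frac1{2\pi r}\int_0^{2\pi}f(re^{i\theta})e^{-i\theta}d\theta\Big|\le\frac1r\,A_r|f|(0).
\]
The subharmonic function $|h|$ lies below the harmonic function $H(\zeta)=\int|u|\,d\omega_{\zeta,j}$. So $A_r|f|(0)\le A_r(H\circ p)(0)=H(z)$. Lemmas~\ref{lem:three}, \ref{lem:dirichlet}(c) and~\ref{lem:harm}(a) now give
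\[
\big(b_z(z)-k_z(z)\big)^{1/2}\le\frac{\lambda_\Omega(z)}r\Big(\sup_{w\in\cW(\kappa_N\mu_\eps)}\int w\,d\omega_z+2\gamma_j\Big).
\]
Here $b_z(z)\ge\cB_N(z,z)$, because $\Omega_j\subset\Omega$. By Lemma~\ref{lem:poly} and dominated convergence, the Gram matrix of $1,\zeta,\dots,\zeta^{N-1}$ for the weight $e^{-2\varphi}$ converges as $\eps\to0$ to the one for $e^{-2\kappa_NU^\mu}$. Hence $k_z(z)\to\cK_N(z,z)$. Let $\eps\to0$, then $j\to\infty$, and finally $r\to1$.
\end{proof}

If we discard \eqref{eq:W2}, the mollification can be removed.

\begin{lem}\label{lem:electric}
We have
\[
s(\kappa,z)\le\sup\Big\{\int w\,d\omega_z:\ 0\le w\in\Lip,\ \|\nabla w\|\le2,\ \pi\kappa\int w^2d\mu\le1\Big\}.
\]
\end{lem}

\begin{proof}
Let $w\in\cW(\kappa\mu_\eps)$. By Jensen's inequality, $\int(w*\rho_\eps)^2d\mu\le\int w^2d\mu_\eps$, so $w*\rho_\eps$ competes in the supremum. By Lemma~\ref{lem:harm}(c), the integrals of $w$ and $w*\rho_\eps$ against $\omega_z$ differ by at most $2\eta(\eps)$.
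\end{proof}

\section{Proofs of the convergence results}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix a region $\Omega$ and a point $z\in\Omega$. Write $\omega=\omega_z$ and $s_N=\sup_{N<\kappa\le N+1}s(\kappa,z)$. We show first that for every $c>0$,
\begin{equation}\label{eq:density}
\{N:\ s_N>c\}\text{ has density zero.}
\end{equation}

Let $0<\delta<1/16$. Since $\mu$ is finite and atomless, $\sup_x\mu(\D(x,r))\to0$ as $r\to0$. Choose $r_1\le1$ so that $\eta(r_1)\le\delta$ and $\mu(\D(x,r_1))\le\delta$ for all $x$. Put $r_0=r_1\exp(-\delta^{-4})$, and consider the probability measure
\[
dP(x,r)=d\omega(x)\,\delta^4\,\frac{dr}r\qquad\text{on }\ \partial\Omega\times[r_0,r_1].
\]
Let $q(x,r)=\mu(\D(x,r))$. Since $\partial\Omega\subset\supp\mu$, we have $0<q\le\delta$. Define
\[
p_N=P\big(\dZ{Nq}\le2\delta\big).
\]

\subsubsection*{Step 1: $p_N$ is small for most $N$}
Fix $q\in(0,\delta]$. The numbers $q,2q,\dots,Mq$ meet at most $Mq+2$ of the intervals $[k-2\delta,k+2\delta]$, $k\in\Z$. Each interval contains at most $4\delta/q+1\le5\delta/q$ of them. So the proportion of $N\le M$ with $\dZ{Nq}\le2\delta$ is at most $\min\{1,\,5\delta+10\delta/(qM)\}$. Dominated convergence gives
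\[
\limsup_{M\to\infty}\frac1M\sum_{N\le M}p_N\le5\delta .
\]
Consequently $\{N:p_N>\sqrt\delta\}$ has upper density at most $5\sqrt\delta$.

\subsubsection*{Step 2: if $p_N$ is small, so is $s_N$}
Suppose that $p_N\le\sqrt\delta$, and let $N<\kappa\le N+1$. Put
\[
Z_\eps=\big\{(x,r):\ \dZ{\kappa\mu_\eps(\D(x,r))}\le\delta\big\}.
\]
If $\dZ{Nq}>2\delta$, then $\dZ{\kappa q}>\delta$. Also, for each $x$ we have $\mu_\eps(\D(x,r))\to q(x,r)$ for all but countably many $r$. Hence $\limsup_{\eps\to0}P(Z_\eps)\le p_N\le\sqrt\delta$.

Let $w\in\cW(\kappa\mu_\eps)$ and $I=\int w\,d\omega$. Then
\[
I\le\int_{Z_\eps}w(x)\,dP+\int|w(x)-A_rw(x)|\,dP+\int_{Z_\eps^c}A_rw(x)\,dP .
\]
By Cauchy--Schwarz and Lemma~\ref{lem:harm}(b), the first term is at most $P(Z_\eps)^{1/2}(I+C_1)$, where $C_1$ depends only on $\Omega$ and $z$. By Lemma~\ref{lem:harm}(c), the second term is at most $2\delta$. By \eqref{eq:W2}, the square of the third term is at most
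\[
\int_{Z_\eps^c}\big(A_rw(x)\big)^2dP\le\delta^{-2}\cdot\delta^4\cdot\frac2\pi\le\delta^2 .
\]
Since $\delta^{1/4}<\frac12$, we can absorb $I$ on the left and let $\eps\to0$. This yields
\[
s_N\le2C_1\delta^{1/4}+6\delta .
\]
As $\delta$ is arbitrary, Steps 1 and 2 prove \eqref{eq:density}.

\subsubsection*{Step 3: conclusion}
Enumerate the uncharged regions, choose a point in each, and let $s_N^{(i)}$ be the corresponding numbers. By \eqref{eq:density}, the Ces\`aro means of $\sum_i2^{-i}\min\{1,s_N^{(i)}\}$ tend to zero. By the Koopman--von Neumann lemma, this sequence tends to zero along a set $\cL$ of density one, which depends only on $\mu$. Harnack's inequality and Proposition~\ref{prop:master} show that $\cR_N\to0$ along $\cL$, locally uniformly in every region. A compact subset of $G$ meets only finitely many regions, so Proposition~\ref{prop:coupling} gives \eqref{eq:univ}. \qed

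\subsection{Proofs of Corollary~\ref{cor:finite} and Theorem~\ref{thm:simple}}
The corollary follows from \eqref{eq:univ}, \eqref{eq:ident} and Lemma~\ref{lem:continuity}. In Theorem~\ref{thm:simple}, either $l=0$, or $l=1$ and $\kappa_Nq_1=N+1\in\Z$. In both cases \eqref{eq:ident} says that $\Pi_N\cap\Omega=\Pi_\Omega$ in law, and Theorem~\ref{thm:main} applies. \qed

\subsection{Proof of Theorem~\ref{thm:full}(i)}
Fix $z\in\Omega_1$. It suffices to show that the supremum in Lemma~\ref{lem:electric} tends to zero as $\kappa\to\infty$. If it does not, then after rescaling we find non-negative $w_k\in\Lip$ with
\begin{equation}\label{eq:contra}
\int w_k\,d\omega_z=1,\qquad\|\nabla w_k\|\le C,\qquad\int w_k^2\,d\mu\to0 .
\end{equation}
By Lemma~\ref{lem:harm}(a), the integrals $\int w_k\,d\omega_{z,1}$ are bounded. By the Poincar\'e inequality, $(w_k)$ is then bounded in the Sobolev space $H^1$ of the sphere. Convex combinations of tails preserve \eqref{eq:contra}, so by Mazur's lemma we may assume that $w_k$ converges in $H^1$. Passing to a subsequence and using (P1), we may also assume that $w_k\to0$ $\mu$-almost everywhere, and that $w_k\to w$ q.e., with $w$ finely continuous q.e.

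The Borel set $E=\{w_k\to0\}$ has full $\mu$-measure, and $w=0$ q.e.\ on $E$. Hence $w=0$ at q.e.\ point where $E$ is non-thin. Since $\mu$ screens $\Omega$, it follows that $w_k\to0$ $\omega_z$-almost everywhere. By Lemma~\ref{lem:harm}(b), $(w_k)$ is bounded in $L^2(\omega_z)$. Therefore $\int w_k\,d\omega_z\to0$, which contradicts \eqref{eq:contra}. \qed

\subsection{Proof of Theorem~\ref{thm:rate}}
Let $w$ compete in the supremum of Lemma~\ref{lem:electric}, with $\kappa=\kappa_N$. By Cauchy--Schwarz,
\[
\Big(\int w\,d\omega_z\Big)^2\le\frac1{\pi\kappa}\int\Big(\frac{d\omega_z}{d\mu}\Big)^2d\mu .
\]
Together with Proposition~\ref{prop:master}, this proves (i).

For (ii), put $t=\kappa^{-1/d}$ and $k(\zeta)=|\zeta|^{-1}1_{\{|\zeta|<2t\}}$. Let $\bar w(x)$ be the area mean of $w$ over $\D(x,t)$. By \cite[Lemma 7.16]{GT},
\begin{equation}\label{eq:riesz}
|w(y)-\bar w(x)|\le C\int_{\D(x,t)}|\nabla w(\zeta)|\,k(\zeta-y)\,dm(\zeta),\qquad y\in\D(x,t).
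\end{equation}
Moreover, every probability measure $\theta$ satisfies
\begin{equation}\label{eq:energy}
\|k*\theta\|^2\le C\iint\log^+\frac{8t}{|y-y'|}\,d\theta(y)\,d\theta(y')\le C\sup_{y\in\supp\theta}\int_0^{8t}\theta(\D(y,r))\,\frac{dr}r .
\end{equation}
Using \eqref{eq:riesz} with $y=x$ and \eqref{eq:energy} with $\theta=\omega_z$, we get $\int|w-\bar w|\,d\omega_z\le Ct^{a/2}$.

Next let $x\in\partial\Omega\cap\supp\mu_i$, and let $\theta$ be the normalized restriction of $\mu_i$ to $\D(x,t)$. Regularity gives $\theta\le Ct^{-d}\mu$, and it bounds the right side of \eqref{eq:energy} by a constant. Integrating \eqref{eq:riesz} against $\theta$, we obtain
\[
\bar w(x)^2\le Ct^{-d}\int_{\D(x,t)}w^2d\mu+C\int_{\D(x,t)}|\nabla w|^2dm .
\]
By Fubini's theorem and the hypothesis on $\omega_z$,
\[
\int\bar w^2d\omega_z\le Ct^a\Big(\kappa\int w^2d\mu+\|\nabla w\|^2\Big)\le Ct^a .
\]
Thus $s(\kappa,z)^2\le Ct^a=C\kappa^{-a/d}$. Harnack's inequality and Proposition~\ref{prop:master} give (ii). \qed

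\section{Failure of universality}\label{s:fail}
In this section $\kappa_N=N+1$.

\subsection{Proof of Theorem~\ref{thm:full}(ii)}
Sufficiency follows from part (i) and the remark after (P4). For necessity, note that $U^\mu\in C^2(\C)$, so Lemmas~\ref{lem:three} and~\ref{lem:dirichlet} apply directly to $\varphi=\kappa_NU^\mu$. Write $D_N^*$ for the corresponding operator. We need a converse to Proposition~\ref{prop:master}.

\begin{lem}\label{lem:converse}
Let $V$ be a disk with $\omega_z(\overline V)<1$. Let $u_k\in C_c^\infty(V)$ satisfy $|u_k|\le1$ and $\|D_{N_k}^*u_k\|\le C$. If $\cR_{N_k}\to0$ locally uniformly in $\Omega$, then $\int|u_k|\,d\omega_z\to0$.
\end{lem}

\begin{proof}
For fixed $N$, the diagonal of the kernel of $\cA(\Omega_j,\kappa_NU^\mu)$ decreases to that of $\cB_N$ as $j\to\infty$, by Montel's theorem and Fatou's lemma. The convergence is locally uniform by Dini's theorem. Choose $j(k)>k$ so that, for $N=N_k$, the difference is at most $1/k$ on $\overline{\Omega_k}$.

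Let $h_k$ be the function associated with $u_k$ in $\Omega_{j(k)}$ by Lemma~\ref{lem:dirichlet}. Then $|h_k|\le1$ by part (b) of that lemma, and $D^*_{N_k}h_k\to0$ locally uniformly by part (c). On each disk in $\Omega$, the bounded harmonic functions $e^{-i\psi_k}h_k$ thus form a normal family whose limits are antiholomorphic. After passing to a subsequence, $|h_k|\to H$ locally uniformly, where $0\le H\le1$ and $\log H$ is subharmonic or identically $-\infty$.

Let $v_k=|u_k-h_k|$ on $\Omega_{j(k)}$, extended by zero. Then $v_k\in\Lip$ vanishes on $\partial\Omega$, and $\|\nabla v_k\|\le2C$ by Lemmas~\ref{lem:three} and~\ref{lem:dirichlet}(a). For any $z\in\Omega$, Lemma~\ref{lem:harm}(a) gives
\begin{equation}\label{eq:v}
\int v_k\,d\omega_{z,j}\le2C\gamma_j .
\end{equation}
Outside $V$ we have $v_k=|h_k|$, so $\int_{\C\setminus\overline V}H\,d\omega_{z,j}\le2C\gamma_j$. The numbers $c_j=\omega_{z,j}(\C\setminus\overline V)$ satisfy $\liminf c_j\ge\omega_z(\C\setminus\overline V)>0$. By Jensen's inequality,
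\[
\log H(z)\le\int\log H\,d\omega_{z,j}\le c_j\log\frac{2C\gamma_j}{c_j}\to-\infty .
\]
Hence $H\equiv0$. Finally, $|u_k|\le|h_k|+v_k$ on $\partial\Omega_j$ for large $k$. So \eqref{eq:v} and Lemma~\ref{lem:harm}(a) give $\limsup_k\int|u_k|\,d\omega_z\le4C\gamma_j$ for all large $j$. This argument applies to every subsequence, which proves the lemma.
\end{proof}

Now suppose that $O=\{\varrho>0\}$ is thin on a subset of $\partial\Omega$ of positive harmonic measure. We construct functions $u_k$ that violate the conclusion of the lemma.

\subsubsection*{Step 1: the modulus}
Choose a disk $W$ containing a part of that subset of positive harmonic measure. Apply (P4) to the countably many disks with rational center and radius. We find $V\Subset W$ with $\omega_z(\overline V)<1$ such that $\Psi=\Psi_V$ satisfies $\omega_z(V\cap\{\Psi<\frac12\})>0$. Choose $\xi\in C_c^\infty(V)$ with $0\le\xi\le1$ such that
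\[
w=\xi\,(\tfrac12-\Psi)^+\in H^1(\C)\qquad\text{satisfies}\qquad\int w\,d\omega_z>0 .
\]
Fix an open disk $V'$ with $\supp\xi\subset V'\Subset V$, and let $\alpha>0$ be a H\"older exponent of $\varrho$ on $V$.

\subsubsection*{Step 2: counting the holes}
Let $O_i$ be the components of the open set $\{\Psi>\frac12\}$, and put $e_i=\int_{O_i}|\nabla\Psi|^2dm$. Then $\sum_i e_i<\infty$. By (P2), $(\Psi-\frac12)1_{O_i}\in H^1_0(W)$. So if $O_i$ contains a square of side $e^{-t}$ on which $\Psi=1$, where $t\ge1$, then $e_i\ge c/t$ by the usual capacity estimate. The function $J(t)=\#\{i:e_i\ge c/t\}$ satisfies
\[
\int_1^\infty J(t)\,\frac{dt}{t^2}\le\frac1c\sum_ie_i<\infty .
\]
Since $1/(t\log t)$ is not integrable at infinity, there is a sequence $t\to\infty$ along which
\begin{equation}\label{eq:J}
J(t)\log t=o(t).
\end{equation}

\subsubsection*{Step 3: making the charges almost integral}
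Take a large $t$ in this sequence. Let $T$ be the union of the closed squares of the grid $e^{-t}\Z^2$ that lie in $O\cap V$. Each point of $V'\setminus T$ lies in a square containing a zero of $\varrho$, so $\varrho\le Ce^{-\alpha t}$ on $V'\setminus T$. Each square of $T$ lies in a single $O_i$. By Step 2, the set $I$ of indices $i$ with $T\cap O_i\neq\emptyset$ has at most $J(t)$ elements.

By Dirichlet's simultaneous approximation theorem, there is an integer $1\le n\le\lceil t^2\rceil^{J(t)}$ such that $\kappa=n\lceil t\rceil$ satisfies
\[
\kappa\mu(T\cap O_i)\in\Z+\eps_i,\qquad|\eps_i|\le t^{-2},\qquad i\in I.
\]
By \eqref{eq:J}, we have $t\le\kappa\le e^{o(t)}$. Put $N=\kappa-1$.

Let $\theta_i$ be normalized area measure on one square of $T\cap O_i$. Let $\varphi_2$ be the logarithmic potential of $\kappa\mu|_{V'\setminus T}+\sum_{i\in I}\eps_i\theta_i$. Then
\[
\|\nabla\varphi_2\|_{L^2(V)}\le C\big(\kappa e^{-\alpha t}+J(t)\,t^{-2}\sqrt t\,\big)\to0 .
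\]

\subsubsection*{Step 4: the phase}
For $i\in I$, choose a compact connected set $C_i$ with $T\cap O_i\subset C_i\subset O_i$. The function $\varphi_1=\kappa U^\mu-\varphi_2$ is harmonic in $X=V'\setminus\bigcup_i C_i$, and its Riesz measure gives integer mass to each $T\cap O_i$. The winding number of a closed curve in $X$ is constant on each $C_i$ and vanishes outside $V'$. So the conjugate $\psi$ of $\varphi_1$ has periods in $2\pi\Z$, and $e^{i\psi}$ is a smooth function on $X$.

Since $w$ vanishes on every $O_i$, it has compact support in $X$. Thus $u=we^{i\psi}\in H^1(\C)$. Using $\partial\varphi_1=i\partial\psi$, we find
\[
D_N^*u=e^{i\psi}\big(-\partial w+w\,\partial\varphi_2\big),
\]
which is bounded in $L^2$ as $t\to\infty$. Mollifying $u$ and using (P1), we obtain $N_k\to\infty$ and $u_k\in C_c^\infty(V)$ such that
\[
|u_k|\le1,\qquad\|D^*_{N_k}u_k\|\le C,\qquad\int|u_k|\,d\omega_z\ge\frac12\int w\,d\omega_z>0 .
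\]
By Lemma~\ref{lem:converse} and Proposition~\ref{prop:coupling}, universality fails in $\Omega$ along $\N$. \qed

\subsection{Proof of Theorem~\ref{thm:example}}
For $k\ge1$ and $1\le l\le k$, put $x_{k,l}=(1+2^{-k})e^{2\pi il/k}$. The set of accumulation points of this family is the unit circle. Since points have zero capacity, there are real functions $\eta_{k,l}\in C_c^\infty(\{1<|z|<2\})$ with disjoint supports, each equal to $1$ near a small closed disk $V_{k,l}$ centered at $x_{k,l}$, such that $\sum_{k,l}\|\nabla\eta_{k,l}\|^2\le\eps$.

Let $\sigma_{k,l}$ be a probability measure with support $V_{k,l}$ and a smooth density that is radial about $x_{k,l}$. Write $\sigma=\sigma_{1,1}$. For integers $n_2\mid n_3\mid\cdots$ to be chosen, set
\[
\mu=\sigma+\sum_{k\ge2}\frac1{n_k}\sum_{l=1}^k(\sigma_{k,l}-\sigma),\qquad m_k=\sum_{j>k}\frac j{n_j}.
\]
If $m_1<1$, then $\mu$ is a probability measure and $\D$ is an uncharged region. Let $\mu_k$ be the partial sum of the series through index $k$. In this proof we use the ordinary logarithmic potentials, which does not affect \eqref{eq:law}.

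For all $z$ we have $U^{\sigma_{k,l}}(z)\le\log(|z|+2)\le U^\sigma(z)+C_0$, where $C_0$ depends only on $\sigma$. For $|z_0|\le\frac12$ we have $U^{\sigma_{k,l}}(z_0)-U^\sigma(z_0)\ge-\log5$. With $c=1/(C_0+\log5)$, it follows that
\begin{equation}\label{eq:tail}
U^{\mu-\mu_k}(z)-U^{\mu-\mu_k}(z_0)\le m_k/c,\qquad z\in\C,\ |z_0|\le\tfrac12 .
\end{equation}

Suppose that $\kappa=N+1$ is divisible by $n_k$ and that $\kappa m_k\le c$. Then $\kappa\mu_k$ gives integer mass to each disk $V_{j,l}$ with $j\le k$. By Newton's theorem, outside these disks $e^{-\kappa U^{\mu_k}}=|F|$, where $F$ is a rational function with poles at their centers. Let $\chi_0\in C_c^\infty(\C)$ be real and equal to $1$ on $\D$. For $R>2$ put
\[
\chi(z)=\chi_0(z/R)\Big(1-\sum_{j\le k}\sum_{l=1}^j\eta_{j,l}(z)\Big).
\]
Let $f=pe^{-\kappa U^\mu}\in\cA(\C,\kappa U^\mu)$ and $|z_0|\le\frac12$. The Cauchy--Pompeiu formula for $\chi pF$ and \eqref{eq:tail} give
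\[
|f(z_0)|\le\frac e\pi\int|f(z)|\,\frac{|\bar\partial\chi(z)|}{|z-z_0|}\,dm(z)\le\frac e\pi\,\|f\|\,\big(\eps+O(R^{-2})\big)^{1/2}.
\]
Letting $R\to\infty$, we get $\cK_N(z_0,z_0)\le\eps$. Hence $\E\,\#(\Theta_N\cap\D(0,\frac12))\le\eps$.

It remains to choose the $n_k$. Take $n_2=8$. Given $n_k$, choose $M_k$ larger than its predecessors and such that $\lfloor(M_k+1)/n_k\rfloor\ge\Lambda(M_k)$. Then choose a multiple $n_{k+1}$ of $n_k$ so large that
\[
\frac{k+1}{n_{k+1}}\le2^{-k-1}\min\Big\{1,\frac c{M_k+1}\Big\},
\]
and so large that the density of $n_{k+1}^{-1}\sum_l\sigma_{k+1,l}$ has $C^k$ norm at most $2^{-k}$. Then $m_1\le\frac12$, the density of $\mu$ is $C^\infty$, and $(M_k+1)m_k\le c$ for every $k\geq2$. So the estimate above applies to all $N\le M_k$ with $n_k\mid N+1$, and there are at least $\Lambda(M_k)$ such $N$. \qed

\appendix
\section{Determinantal point processes}
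We refer to \cite{HKPV} for the general theory. Two facts were used above. The first is due to Goldman \cite{Gol}; for the form stated here see Lyons \cite[\S3]{Lyo}.

\begin{prop}\label{prop:dom}
Let $0\le K_1\le K_2\le I$ be trace class operators on $L^2(S,m)$, where $S\subset\C$ is compact. Their determinantal processes can be coupled so that the first is almost surely contained in the second.
\end{prop}

\begin{prop}\label{prop:tv}
If the continuous Hermitian kernels of determinantal processes converge uniformly on $S\times S$, where $S\subset\C$ is compact, then the restrictions of the processes to $S$ converge in total variation.
\end{prop}

\begin{proof}
The correlation functions $\rho^{(n)}$ converge uniformly on $S^n$. By Hadamard's inequality, they are bounded by $C^n$ for a fixed $C$. The density of the event that there are exactly $n$ points in $S$, located at $\mathbf x\in S^n$, is
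\[
\frac1{n!}\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{S^k}\rho^{(n+k)}(\mathbf x,\mathbf y)\,d\mathbf y .
\]
These densities converge pointwise by dominated convergence, and Scheff\'e's lemma applies.
\end{proof}

\end{document}
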